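\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cU}{{\cal U}}

\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{.4in}
\begin{center}
{\large\bf Decoherence Rates and Beam Deflection in a $D$-Foam Background}\\
\vspace{.5in}
{\bf Abstract}
\end{center}

We derive from the disk amplitude the master equation for massless closed
strings in a gas of $D$-particles, in type II string theory on a six-torus,
to leading order in the string coupling and to all orders in $\alpha'$. The
equation is completely positive and does not decrease the entropy. For a gas
of branes and antibranes we reduce it to finite matrices and obtain the decay
rates of all coherences between species. At low energy these rates depend only
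logarithmically on the energy $E$, in contrast with the usual estimate
$E^2/M_P$, and they coincide with the rates at which a beam loses its
direction. They also fix the energy transferred to the foam and its
fluctuations. In a gas of identical BPS particles, supersymmetry protects a
256-dimensional subsystem from decoherence. We then prove, for any foam of
independent defects, real or virtual and at any coupling, that the loss of
purity among species of equal helicity is bounded by the diffusion of
transverse momentum, with an optimal leading constant. For pointlike elastic
defects, the visibility of NGC~1068 in neutrinos then limits the
state-selection rate to about $5\times10^{-29}$~eV at TeV energies, ten orders
of magnitude below the best direct limit.
\end{titlepage}
\newpage

The aim of this paper is to calculate the rate at which a light particle loses
quantum coherence in a foam of $D$-particles, and to determine what else must
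happen to the particle when it does so. The proposal that gravitational
fluctuations turn pure states into mixed ones is due to Hawking~\cite{hawk},
and it was cast as an evolution equation in~\cite{ehns}. Ellis, Mavromatos and
Nanopoulos~\cite{emn} modelled the fluctuations by $D$ branes. Identifying time
with the world-sheet Liouville mode, they arrived at an open-system equation
for a closed string of energy $E$,
\be
\dot\rho=-i[H,\rho]+\cL\rho ,\qquad \cL={\cal O}(E^2/M_P),
\label{old}
\ee
and argued that energy is conserved in the mean, with small fluctuations. The
magnitude of $\cL$ was estimated by power counting, and complete positivity was
not established.

Later work has left the magnitude unsettled. An influence-functional treatment
of brane recoil gave the same estimate~\cite{kanti}, as did a heuristic
argument based on contact interactions at Planckian density~\cite{aemn}.
Lindblad equations for $D$-particle foam have been written in terms of assumed
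distributions of recoil velocities~\cite{ms}, and completely positive
equations have been obtained for a $D0$-brane bath with a model
coupling~\cite{bf}. Adler argued that the relevant scale is an energy
splitting rather than $E$~\cite{adler}, and this was contested
in~\cite{howlarge}. The latest IceCube search~\cite{ic26} still singles out the
$E^2$ law on the strength of such string arguments. Meanwhile, Sen and
Stefa\'nski~\cite{sen} have shown in a bosonic example that the recoil
divergence of the annulus, which plays a central r\^ole in~\cite{emn},
disappears when the collective coordinates of the brane are quantized. This
suggests computing $\cL$ directly from ordinary string amplitudes.

We carry out that computation here. We first show that the disk amplitude for
the entire massless multiplet is a scalar function times a unitary matrix. This
gives an explicit master equation, (\ref{master}), whose conserved quantities
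and decay rates we determine. The rates (\ref{gamma}) and the energy relations
(\ref{energy}) take the place of the estimates in~\cite{emn}. This part of the
paper concerns real $D$-particles in critical string theory. To cover virtual
defects and strong coupling as well, we end by proving a general inequality,
(\ref{main}), between decoherence and deflection, and apply it to neutrinos. To
our knowledge, these results are new. We neither use nor test the
identification of time with the Liouville mode.

To fix the setting, consider type II strings on a six-torus. By a $D$-particle
we mean a $D0$ brane or any wrapped brane related to it by $T$ duality. We
denote its mass by $M$ and the four-dimensional Newton constant by
$G=1/M_P^2$. The light particle is any of the 256 states of the $N=8$
supergravity multiplet. Its energy lies below the Kaluza--Klein and winding
thresholds, and satisfies
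\be
a\equiv\alpha'E^2<1 ,
\ee
so that no massive string state can be excited. We work at leading order in the
string coupling $g_s$, holding $E$, $\alpha'$ and the torus fixed. Since
$G\propto g_s^2$ and $M\propto1/g_s$, the quantities $GME$, $E/M$ and $GE^2$
are then small. The scattering is elastic and is given by the disk with a
static boundary.

We label states by a frame $R\in SU(2)$ and an internal vector $v$. The state
$|R;v\rangle$ is obtained by applying the rotation $R$ to a state $v$ moving
along the $z$ axis. The vectors $v$ form the Fock space of eight fermionic
oscillators $c_A$, on which the helicity is
$I_3=2-\frac12\sum_Ac_A^\dagger c_A$. The supercharges form rotation doublets
$Q^A_\pm$, with conjugate doublets $\bar Q_{A+}=(Q^A_-)^\dagger$ and
$\bar Q_{A-}=-(Q^A_+)^\dagger$. On states moving along $z$ one has
$Q^A_-=\sqrt{2E}\,c_A^\dagger$ and $Q^A_+=0$. A $D$-particle at rest preserves
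the sixteen real combinations~\cite{pol,chz}
\be
S^A_\alpha=Q^A_\alpha+\Omega^{AB}\bar Q_{B\alpha},\qquad
\Omega^T=-\Omega,\qquad\Omega^\dagger\Omega=1,
\ee
where $\Omega$ is proportional to its central charge. The antibrane has
$\Omega\to-\Omega$.

It is known that maximal supersymmetry reduces such amplitudes to a single
function~\cite{gm,chz,trott}. We need this fact in a form that displays a
unitary matrix. On states moving along $z$ we have
$S^A_\alpha=\sqrt{2E}\,\psi^A_\alpha$, where
\be
\psi^A_-=c_A^\dagger,\qquad\psi^A_+=\Omega^{AB}c_B .
\ee
Define
\be
I_+=I_1+iI_2=\tfrac12\Omega^{AB}c_Bc_A,\qquad I_-=I_+^\dagger .
\label{su2}
\ee
A unitary change of basis brings $\Omega$ to four $2\times2$ blocks with
$\Omega^{12}=1$, and so on. In the first block $I_+=c_2c_1$, and one checks
directly that
\be
[I_+,I_-]=2I_3,\qquad[I_\pm,\psi^A_\mp]=\psi^A_\pm,\qquad
[I_\pm,\psi^A_\pm]=0 .
\ee
Thus the $I_i$ generate a unitary representation $D$ of $SU(2)$, under which
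the $\psi^A_\alpha$ are doublets. Each block contributes two singlets and one
doublet. The multiplet therefore contains $I$-spins $0,\frac12,1,\frac32,2$
with multiplicities $42,48,27,8,1$.

Since $\psi^A_\alpha$ transforms under $D$ just as $S^A_\alpha$ transforms
under spatial rotations, the preserved supercharges act in a general frame as
\be
S^A_\alpha|R;v\rangle=\sqrt{2E}\,|R;\,D(R)^\dagger\psi^A_\alpha D(R)\,v\rangle .
\label{action}
\ee
Let $f(R',R)$ be the $256\times256$ matrix of scattering amplitudes from $R$ to
$R'$, normalized so that its squared elements are differential cross sections.
The scattering operator commutes with $S^A_\alpha$. By (\ref{action}), this
means that $D(R')f(R',R)D(R)^\dagger$ commutes with every $\psi^A_\alpha$.
These operators span all the $c_A$ and $c_A^\dagger$, and so act irreducibly.
Schur's lemma gives
\be
f(R',R)=\varphi(x)\,D(R'^{-1}R),\qquad x\equiv\sin^2\frac\theta2 ,
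\label{amp}
\ee
where $\theta$ is the scattering angle. The scalar $\varphi$ depends only on
$R'^{-1}R$, by rotational invariance. It is insensitive to rotations of either
frame about its own $z$ axis, because $D$ already supplies the helicity phases.
Hence it depends only on $x$.

To find $\varphi$, we scatter a traceless graviton $G_{ij}$ polarized along the
torus off a $D0$ brane. This state lies in the ${\bf20'}$ of the internal
$SO(6)$, which commutes with the $I_i$. The states of helicity $\pm1$ lie in
${\bf1+6+6+15}$, so $I_\pm$ annihilate $G_{ij}$, and its amplitude is $\varphi$
itself. Garousi and Myers~\cite{gm} give the disk amplitude for this
polarization as a constant times
\be
E^2\,\frac{\Gamma(-\alpha't/4)\,\Gamma(1-\alpha'E^2)}
{\Gamma(1-\alpha'E^2-\alpha't/4)},\qquad t=-4E^2x .
\ee
The constant is fixed by the graviton pole, which must reproduce the
small-angle cross section $16G^2M^2/\theta^4$ for a massless particle. Therefore
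\be
\varphi(x)=\frac{GM}{x}F(a,x),\qquad
F(a,x)=\frac{\Gamma(1-a)\Gamma(1+ax)}{\Gamma(1-a+ax)} .
\label{phi}
\ee
By $T$ duality, the same formula holds for every $D$-particle, with its own $M$
and $\Omega$. As a check of (\ref{amp}), the amplitude given in~\cite{gm} for a
Kalb--Ramond state $B_{ij}$ polarized along the torus differs from that of
$G_{ij}$ by the factor $1+t/2E^2=\cos\theta$. This is the Wigner function
$d^1_{00}(\theta)$, as required for the middle component of an $I$-spin
triplet.

We are now ready to construct the foam. We take $D$-particles of types $r$, at
rest at independent random positions with densities $n_r$. The amplitude of a
defect at ${\bf y}$ carries a phase $e^{i({\bf k}-{\bf k}')\cdot{\bf y}}$.
Interference between different defects therefore averages to zero for
${\bf k}'\ne{\bf k}$. By the golden rule, the gain term in the kinetic equation
is $\sum_rn_r\int d\Omega\,f_r\rho f_r^\dagger$, and unitarity fixes the loss
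term to be $-\frac12\sum_rn_r\int d\Omega\,\{f_r^\dagger f_r,\rho\}$. This is
the standard weak-coupling description of a random medium~\cite{kinetic}. It
has been applied to gravitons scattering off compact objects
in~\cite{pizzuti}.

Two further specifications are needed. First, the mean field of the defects
contributes only to $H$, and so does not affect the instantaneous production of
entropy. We subtract it, taking the average background to be flat. Second, the
long-range forces require an infrared cut-off. We retain momentum transfers
larger than $1/L$, where $L\gg1/E$ is the largest scale on which the defects
are treated as uncorrelated, and we consider times longer than $L$. This amounts
to
\be
x>x_0=(2EL)^{-2},\qquad\Lambda\equiv\ln(1/x_0).
\ee
The decay rates will depend on the cut-off only through the Coulomb logarithm
$\Lambda$.

All translation-invariant observables are determined by the part of the density
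matrix that is diagonal in momentum. At fixed $E$ this is a matrix function
$\rho(R)$, with $\int dR\,\Tr\rho=1$ in the normalized Haar measure. It obeys
$\rho(Ru)=D(u)^\dagger\rho(R)D(u)$ when $u$ is a rotation about $z$. By
(\ref{amp}), $f^\dagger f=\varphi^2$ is a multiple of the identity, and the
kinetic equation becomes
\be
\dot\rho=\cL\rho=\sum_r4\pi n_r\int du\;\varphi_r(x)^2\,
\big(\cU_{r,u}\,\rho-\rho\big),\qquad
(\cU_{r,u}\rho)(R)\equiv D_r(u)\rho(Ru)D_r(u)^\dagger .
\label{master}
\ee
Here $\theta$ is the polar Euler angle of $u$, and $x$ is uniformly distributed
on $[0,1]$ under the Haar measure, the integral being restricted to $x>x_0$.
Equation (\ref{master}) is our master equation. We solve it without further
approximation.

Expanding the exponential shows that $e^{t\cL}$ is a Poisson-weighted average
of products of the maps $\cU_{r,u}$. Each of these is completely positive, and
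preserves both the normalization and the entropy $-\int dR\,\Tr\rho\ln\rho$.
Hence $e^{t\cL}$ is completely positive and conserves probability. By
concavity, it cannot decrease the entropy.

We can also identify exactly which information survives. The maps $\cU_{r,u}$
form, for each $r$, a unitary representation of $SU(2)$ in the scalar product
$(\rho,\rho')=\int dR\,\Tr\rho^\dagger\rho'$. Since $u$ and $u^{-1}$ have the
same weight, $\cL$ is self-adjoint, and
\be
(\rho,\cL\rho)=-\sum_r2\pi n_r\int du\;\varphi_r^2\,
\|\cU_{r,u}\rho-\rho\|^2 .
\ee
The elements with $x>x_0$ generate $SU(2)$. The zero modes of $\cL$ are
therefore precisely the functions
\be
\rho(R)=D_r(R)^\dagger X D_r(R)\qquad\hbox{for every type }r\hbox{ present},
\label{zero}
\ee
with $X$ a constant matrix. If only one type is present, $X$ is arbitrary. The
entire $256\times256$ density matrix $\int dR\,D(R)\rho(R)D(R)^\dagger$ is then
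conserved, however many collisions occur. Supersymmetry thus provides a
noiseless subsystem in the sense of~\cite{klv}. If antibranes are also present,
their generators are $(-I_1,-I_2,I_3)$. Differentiating (\ref{zero}) at $R=1$
gives $[I_1,X]=[I_2,X]=0$, so $X$ must be an $I$-spin scalar. Only blocks of
sizes $42,48,27,8,1$ then remain protected.

We next compute the decay rates in a foam of branes and antibranes, with
densities $n_+$ and $n_-$ and total density $n$. Decompose the matrices on the
multiplet into irreducible tensor operators $T^j_m$ of $I$-spin, suppressing a
multiplicity label. Excluding coherences between bosons and fermions, we have
$j=0,\dots,4$. By the Peter--Weyl theorem, a basis for the functions $\rho(R)$
is
\be
\rho^{\ell j}_{\mu m}(R)=\overline{D^\ell_{\mu m}(R)}\;T^j_m,\qquad
|m|\le\min(\ell,j),
\ee
where $D^\ell$ is a Wigner matrix. For a brane,
\be
\cU_u\,\rho^{\ell j}_{\mu m}=\sum_{m',m''}\overline{D^\ell_{m''m}(u)}\,
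D^j_{m'm}(u)\;\overline{D^\ell_{\mu m''}(R)}\;T^j_{m'} .
\ee
For an antibrane, $D(u)$ is conjugated by $e^{i\pi I_3}$, which supplies a
factor $(-1)^{m-m'}$. The average over the azimuthal Euler angles sets
$m''=m'$. We obtain
$\cL\rho^{\ell j}_{\mu m}=-\sum_{m'}\Gamma^{\ell j}_{m'm}\rho^{\ell j}_{\mu m'}$,
with
\be
\Gamma^{\ell j}_{m'm}=4\pi\int_{x_0}^1dx\,\varphi^2
\Big[n\,\delta_{m'm}-\big(n_++(-1)^{m-m'}n_-\big)\,
d^\ell_{m'm}(\theta)\,d^j_{m'm}(\theta)\Big].
\label{blocks}
\ee
The problem is thereby reduced to real symmetric matrices of size at most
$9\times9$. For a neutral foam, $n_+=n_-$, the entries with $m-m'$ odd vanish,
and the other off-diagonal entries contain no Coulomb logarithm. Using
$d^j_{mm}=1-[j(j+1)-m^2]x+{\cal O}(x^2)$, we find the complete spectrum to
leading order in $\Lambda$:
\be
4\pi nG^2M^2\Lambda\,\big[\ell(\ell+1)+j(j+1)-2m^2\big].
\ee

The blocks (\ref{blocks}) are symmetric under $\ell\leftrightarrow j$. Those
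with $j=0$ describe the angular multipoles of the beam, as in the classical
theory of multiple scattering~\cite{gs}. Those with $\ell=0$ describe the
species density matrix $\varrho=\int dR\,\rho(R)$, which is what an experiment
blind to direction measures. Writing $\varrho_j$ for its rank-$j$ component,
and $P_j$ for the Legendre polynomial, we have
\be
\varrho(t)=\sum_{j=0}^4e^{-\gamma_jt}\varrho_j(0),\qquad
\gamma_j=4\pi nG^2M^2\int_{x_0}^1\frac{dx}{x^2}\,F(a,x)^2\,
\big[1-P_j(1-2x)\big],
\label{gamma}
\ee
for any ratio $n_+/n_-$. {\it The rank-$j$ coherences between species decay at
exactly the same rate as the $j$-th angular multipole of the beam.} In
particular, $\gamma_1$ is the transport rate:
$d\langle{\bf k}\rangle/dt=-\gamma_1\langle{\bf k}\rangle$. Since
$1-P_j(1-2x)\le j(j+1)x$, no species coherence decays faster than
$10\gamma_1$.

As an example, take a superposition of the scalars $G_{45}$ and $B_{45}$ in a
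$D0$ foam. The operator $|G_{45}\rangle\langle B_{45}|$ has rank one, so the
interference term is damped by $e^{-\gamma_1t}$. The $G_{45}$ population is
constant, while the $B_{45}$ population is multiplied by
$\frac13+\frac23e^{-\gamma_2t}$, the remainder being converted into vector
bosons.

To exhibit the energy dependence, we use the product formula for the gamma
function:
\be
F(a,x)=\prod_{k=1}^\infty\left[1+\frac{a^2x}{(k-a)(k+ax)}\right].
\ee
It follows that $1\le F\le\exp[\pi^2a^2x/6(1-a)]$, and that
$F=1+\pi^2a^2x/6+{\cal O}(a^3x)$. With $h_j=\sum_{k=1}^j1/k$, term-by-term
integration of the four Legendre polynomials gives
\be
\int_{x_0}^1\frac{1-P_j(1-2x)}{x^2}\,dx=j(j+1)(\Lambda+2-2h_j)+{\cal O}(x_0),
\qquad\int_0^1\frac{1-P_j(1-2x)}{x}\,dx=2h_j .
\ee
Hence
\be
\gamma_j=4\pi nG^2M^2\left[j(j+1)(\Lambda+2-2h_j)
+\frac{2\pi^2}{3}h_j\,\alpha'^2E^4+{\cal O}(a^3,x_0)\right].
\label{low}
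\ee
There is no term of order $E^2$. The leading term grows only logarithmically
with energy, and the first string correction is quartic. A different infrared
prescription shifts $\Lambda$ by the same constant for every $j$, so the
combinations $\gamma_j-\frac12j(j+1)\gamma_1$ are independent of it. For a
general mixture of $D$-particles, one adds the generators of the different
types. To leading order in $\Lambda$ this gives
\be
\dot\varrho=-4\pi G^2\Lambda\sum_rn_rM_r^2\sum_{i=1}^3
\big[I_i^{(r)},[I_i^{(r)},\varrho]\big],
\ee
in which both the Lindblad operators and their coefficients are determined by
the charges of the defects.

The same rates control the exchange of energy with the foam. A $D$-particle
initially at rest absorbs the momentum ${\bf k}-{\bf k}'$. Conservation of
energy and momentum then removes from the closed-string sector an energy
\be
\epsilon=\frac{2E^2x}{M+2Ex}=\frac{2E^2x}{M}\,\big[1+{\cal O}(E/M)\big].
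\ee
Any quanta radiated in the collision are counted as part of that sector. Since
$\epsilon$ is already of order $1/M$, its moments follow at leading order from
the static cross section $\varphi^2$, which is the same for every species. For
an initially monochromatic beam, the mean energy and the variance change at the
rates $-n\int d\sigma\,\epsilon$ and $n\int d\sigma\,\epsilon^2$. Using
$1-P_1=2x$ and $3(1-P_1)-(1-P_2)=6x^2$, we find
\be
\frac{d\langle E\rangle}{dt}=-\frac{E^2}{M}\,\gamma_1,\qquad
\frac{d}{dt}\big\langle(E-\langle E\rangle)^2\big\rangle
=\frac{2E^4}{3M^2}\,(3\gamma_1-\gamma_2).
\label{energy}
\ee
These fluctuation--dissipation relations hold to all orders in $\alpha'$. The
second is infrared finite, and by (\ref{low}) it equals
$16\pi nG^2E^4[1+\pi^2a^2/6+\dots]$, independently of $M$. The first shows that
the mean energy is conserved only in the limit of infinitely heavy defects. It
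also gives the scale $E^2/M$ a precise meaning: it is the energy handed to the
foam in one decoherence time $1/\gamma_1$.

For an order of magnitude, we extrapolate (\ref{low}) to a cosmological gas.
Let the defects make up a fraction $\Omega_D$ of the critical density, so that
$nM=3\Omega_DH_0^2/8\pi G$, and take $L\sim1/H_0$. Then
\be
\gamma_1\simeq3\,\Omega_D\,\Lambda\,\frac{M}{M_P}\,\frac{H_0^2}{M_P}.
\ee
For $M\sim M_P$, $\Omega_D\sim1$ and $E\sim1$~GeV, this is about
$10^{-100}$~GeV, whereas $E^2/M_P\sim10^{-19}$~GeV. It is instructive that the
{\it total} collision rate, $16\pi nG^2M^2E^2L^2$, is of order $E^2/M_P$ for
these same parameters. However, it is dominated by collisions that deflect the
particle through an angle $\sim1/EL$ and act almost identically on all species.
It cancels between the gain and loss terms in (\ref{gamma}).

Finally, we show that a link between decoherence and deflection persists
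without supersymmetry, weak coupling or long-lived defects, and takes the form
of an uncertainty relation. That local decoherence tends to spoil momentum
conservation was pointed out by Banks, Susskind and Peskin~\cite{bsp}, and
trade-offs between decoherence and diffusion are known for classical--quantum
dynamics~\cite{opp}. What we need is a quantitative statement for the internal
state of a particle, which remains valid when its wavelength exceeds the size
of the defects.

Consider $N$ species of a common helicity and energy $E$, such as the three
neutrinos, moving along $z$ with species density matrix $\varrho$. We assume
only that they meet independent defects, so that
\be
\dot\varrho=-i[H,\varrho]+\sum_c\int d\Omega\,
\Big(A_c\varrho A_c^\dagger-\tfrac12\{A_c^\dagger A_c,\varrho\}\Big).
\label{general}
\ee
The $N\times N$ matrix $A_c({\bf e})$ is the amplitude for emerging in the
direction ${\bf e}$, multiplied by the square root of the rate of encounters.
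The label $c$ covers everything unobserved, including the state of the defect
and any change in energy, so the defect may be virtual. We abbreviate
$\sum_c\int d\Omega$ to $\int$. Processes that absorb the particle or reverse
its helicity remove it from this sector, and are not included in
(\ref{general}). The rate of transverse deflection is
\be
\nu=\Tr(\varrho\,{\cal N}),\qquad{\cal N}=\int\sin^2\theta\,A^\dagger A .
\ee
For elastic scattering, $\hat q=E^2\nu$ is the mean squared transverse momentum
acquired per unit time.

We isolate the species-dependent part of the scattered wave by defining
\be
B=A-\Tr(\varrho A)\,{\bf1},\qquad\chi=B\varrho^{1/2},\qquad
W=\|\chi\|^2\equiv\int\Tr\,\chi^\dagger\chi .
\ee
We regard $\chi$ as a wave function on the sphere of directions, carrying extra
indices. If ${\bf J}$ is the angular momentum about the defect, set
\be
\cJ^2=\big(\|J_x\chi\|^2+\|J_y\chi\|^2\big)/W,\qquad b=\cJ/E .
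\ee
Thus $b$ is the root-mean-square impact parameter of the species-dependent
scattering. A force that acts equally on all species drops out of $B$, whatever
its range. If $B$ contains only partial waves up to $J$, then
$\cJ^2\le J(J+1)$. We claim that, for every $\varrho$,
\be
-\frac{d}{dt}\Tr\varrho^2\;\le\;2\,(3+\cJ^2)\,\nu
\;=\;2\,\hat q\left(b^2+\frac3{E^2}\right).
\label{main}
\ee

To prove this, note first that (\ref{general}) gives
\be
-\frac{d}{dt}\Tr\varrho^2=2\int\Big[\Tr(\varrho^2A^\dagger A)
-\Tr(\varrho A\varrho A^\dagger)\Big].
\ee
The integrand is unchanged when a multiple of the identity is added to $A$, so
we may replace $A$ by $B$. The second trace is non-negative, and
$\varrho^2\le\varrho$. Therefore
\be
-\frac{d}{dt}\Tr\varrho^2\le2W .
\label{step1}
\ee
We may suppose that $W>0$. Since
$\Tr(\varrho A^\dagger A)=|\Tr\varrho A|^2+\Tr\chi^\dagger\chi$, we also have
\be
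\nu\ge sW,\qquad s\equiv\|\sin\theta\;\chi\|^2/W .
\label{step2}
\ee
It remains to bound $s$ from below. For any helicity,
$[J_i,e_j]=i\epsilon_{ijk}e_k$, and so
\be
[J_x,e_ye_z]-[J_y,e_xe_z]=i\,(2e_z^2-e_x^2-e_y^2)=i\,(2-3\sin^2\theta).
\ee
Taking the expectation value in $\chi$, and applying the Cauchy--Schwarz
inequality as in the usual proof of uncertainty relations, we find
\be
|2-3s|\,W\le2\|J_x\chi\|\,\|e_ye_z\chi\|+2\|J_y\chi\|\,\|e_xe_z\chi\|
\le2\cJ\sqrt s\;W .
\ee
Squaring gives $4-12s\le4\cJ^2s$, that is, $s\ge1/(3+\cJ^2)$. Together with
(\ref{step1}) and (\ref{step2}), this proves (\ref{main}).

The coefficient 2 cannot be lowered. Take two spinless species in a pure state,
and let $A$ be $e^{-\theta^2/2\theta_0^2}$ times a matrix that maps this state
to the orthogonal one. Then (\ref{step1}) and (\ref{step2}) are equalities. As
$\theta_0\to0$ we have $s\simeq\theta_0^2$ and $\cJ^2\simeq\theta_0^{-2}$, so
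the ratio of the two sides of (\ref{main}) tends to one.

We apply (\ref{main}) to the state-selection model used in neutrino
searches~\cite{sj,ic26}, for which $N=3$ and
\be
\dot\varrho=-i[H,\varrho]-\Gamma\big(\varrho-\tfrac13{\bf1}\big).
\ee
Suppose that it arises from elastic scattering in an isotropic foam, and let
$\cJ^2$ now be an upper bound valid for all pure states. Every pure state loses
purity at the rate $4\Gamma/3$. Hence (\ref{main}) gives the matrix inequality
\be
{\cal N}\ge\frac{2\Gamma}{3(3+\cJ^2)}\,{\bf1}.
\label{Nbound}
\ee
To follow the beam through many collisions, let $\Theta$ be the angle to its
original direction, and let $Y_\ell=\int d\Omega\,P_\ell(\cos\Theta)\rho({\bf e})$
be its matrix-valued multipoles. By isotropy and the addition theorem,
\be
\dot Y_\ell=-i[H,Y_\ell]+\int\Big(P_\ell(\cos\theta)\,AY_\ell A^\dagger
-\tfrac12\{A^\dagger A,Y_\ell\}\Big).
\ee
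With $K=1-(iH+\frac12\int A^\dagger A)\,dt$, a short time step takes $Y_\ell$
to $KY_\ell K^\dagger+dt\int P_\ell\,AY_\ell A^\dagger$. Splitting $Y_\ell$
into its positive and negative parts and using the triangle inequality for the
trace norm, we obtain
\be
\frac{d}{dt}\Tr|Y_\ell|\le-\int\big(1-|P_\ell(\cos\theta)|\big)\,
\Tr\big(A^\dagger A\,|Y_\ell|\big).
\label{norm}
\ee
For every $\ell\ge1$ one has $|P_\ell(\cos\theta)|\le1-\frac12\sin^2\theta$.
This is elementary for $\ell=1$. For $\ell\ge2$ it follows from Laplace's
representation of $P_\ell$ as the average over $\beta$ of
$(\cos\theta+i\sin\theta\cos\beta)^\ell$, because the bracket has modulus at
most one and mean squared modulus $1-\frac12\sin^2\theta$. Combining this with
(\ref{Nbound}) and (\ref{norm}), and using $\Tr|Y_\ell|=1$ initially, we find
\be
\big|\langle P_\ell(\cos\Theta)\rangle\big|\le
\exp\left[-\frac{\Gamma t}{3(3+\cJ^2)}\right]\qquad\hbox{for all }\ell\ge1 .
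\label{blur}
\ee
State selection by small defects therefore erases the image of a source within
a number of decoherence lengths of order $3(3+\cJ^2)$.

Distant sources have been used to constrain models in which neutrinos are
assumed to be lost~\cite{sj,ternes}. They have been regarded as insensitive to
state selection, which changes their flavour composition very
little~\cite{ternes,ic26}. Equation (\ref{blur}) shows that this distinction is
not available for microscopic defects. IceCube has reported evidence for
neutrinos of $1.5$--$15$~TeV from NGC~1068~\cite{ngc}, at a distance
$d\simeq14$~Mpc, for which $1/d\simeq4.4\times10^{-31}$~eV. Accepting this
identification, and requiring only that the exponent in (\ref{blur}) be less
than 10 in magnitude, we obtain at these energies
\be
\Gamma\lesssim\frac{30\,(3+\cJ^2)}{d}\simeq1.3\times10^{-29}\,(3+\cJ^2)~{\rm eV}.
\label{limit}
\ee
This is a visibility criterion, not a statistical fit. A pointlike defect
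scattering in the lowest partial wave, $J=\frac12$, has $\cJ^2=\frac12$, and
gives $\Gamma\lesssim5\times10^{-29}$~eV. The best direct limit for
$\Gamma\propto E^2$ is $7.26\times10^{-19}$~eV at 1~TeV~\cite{ic26}. That limit
makes no assumption about the size of the defects, whereas (\ref{limit}) does
not usefully constrain a foam whose species-dependent effects extend over
macroscopic distances. However, (\ref{limit}) is the stronger of the two
whenever $b\lesssim10^{-14}$~m. This range includes the contact interactions
from which the $E^2/M_P$ law was inferred in~\cite{aemn}, for which the
improvement is about ten orders of magnitude.

\end{document}
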